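# Adding any number of points to configurations in closed balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all triples $(m,n,k)$ for which one can continuously add $k$ new points to an unordered configuration of $n$ points in the closed $m$-ball. Chen, Gadish and Lanier settled the case $k=1$. For $m\ge2$ and $n\ge3$ the answer is that $n(n-1)$ must divide $k$, apart from exceptional families for $n=3$ that occur exactly in dimensions $2$, $3$ and $7$.

## 1. Introduction

Let $\mathbb B$ be the closed unit ball in $\mathbb R^m$. Write $F_n(X)$ for the space of ordered $n$-tuples of distinct points of $X$, and $C_n(X)=F_n(X)/S_n$. A **$k$-rule** is a continuous map
$$s:C_n(\mathbb B)\to C_k(\mathbb B)\qquad\text{with }s(P)\cap P=\varnothing\text{ for all }P.$$
We call the points of $P$ *old* and those of $s(P)$ *new*.

### Previous results

Brouwer's fixed-point theorem says that there is no $1$-rule for $n=1$. Chen, Gadish and Lanier [CGL] proved that, for $m\ge2$, a $1$-rule exists if and only if $n=2$. To my knowledge this is the best previous result for closed balls. It does not settle the case $k\ge2$, because one cannot in general choose a point continuously from an unordered set.

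The problem of adding several points has been studied on closed surfaces. On $S^2$, Gonçalves and Guaschi [GG] settled $n=3$ and found necessary congruences for $n\ge4$. Chen and Salter [CS] proved that, for $n\ge6$, one can add $k$ points on $S^2$ exactly when $n(n-1)(n-2)$ divides $k$. See Makri [M1, M2] for other surfaces, and Bauman [Ba] for adding one point on graphs.

The obstructions for closed surfaces concern splittings of braid groups. No such obstruction exists for the ball: $C_n(\mathbb B)\simeq C_n(\mathbb R^m)$, and in $\mathbb R^m$ one can add any number of points far away.

### The result

**Theorem.** *Let $m\ge2$ and $n,k\ge1$. A $k$-rule exists if and only if one of the following holds:*

* **(a)** *$n=2$;*
* **(b)** *$n\ge3$ and $n(n-1)$ divides $k$;*
* **(c)** *$n=3$, $m\in\{3,7\}$, and $k$ is even;*
* **(d)** *$n=3$, $m=2$, $k$ is even, and $k\ge4$.*

The case $k=1$ is the theorem of [CGL]. What is new is the classification for all $k\ge2$, in particular the obstructions and the exceptional rules (c) and (d). Here are two consequences, both for $m\ge2$.

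* If $n\ge4$ and $n(n-1)\nmid k$, then every continuous map $f:C_n(\mathbb B)\to C_k(\mathbb B)$ has a configuration $P$ with $f(P)\cap P\ne\varnothing$.
* Two points can be added continuously to three if and only if $m=3$ or $m=7$.

The omitted case $m=1$ is elementary. For $n\ge2$, put $k$ equally spaced points between the two leftmost old points. For $n=1$ there is no rule.

### Methods

Section 2 gives the constructions. Section 3 combines the boundary argument of [CGL] with cup products, which Chen [Ch] also used for section problems. Section 4 isolates the dimensions $3$ and $7$. It uses a mapping-cone argument of the kind used by Karasev and Landweber [KL], followed by Adams operations in the spirit of [AA].

Section 5 treats the disc, where a rule need not separate into single-valued maps even after the old points are ordered. We use finite-order mapping classes, following [GG], and canonical reduction systems, following [CS]. The additional ingredient is a system of arcs that records the boundary of the disc.

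## 2. Constructions

For a finite set $A$, let $\mu(A)$ be the least distance between two of its points. In this section we allow the empty rule, with $k=0$.

**Lemma 2.1.** *Let $n\ge2$ and let $s$ be a $k$-rule.*

1. *There is a $(k+n(n-1))$-rule.*
2. *If the new points of $s$ always lie in the interior of $\mathbb B$, there is an $\ell k$-rule for every $\ell\ge1$.*

*Proof.* Let $P=\{p_1,\dots,p_n\}$ and $\mu=\mu(P\cup s(P))$.

(1) Add the points $p_i+\frac\mu8(p_j-p_i)$ for $i\ne j$. They lie in $\mathbb B$ by convexity. For fixed $i$ they are distinct, different from $p_i$, and within $\mu/4$ of $p_i$. So no two points collide. This is a version of the cabling construction; compare [CS, M1].

(2) Fix a unit vector $e$ and put $\eta=\min(\mu,\operatorname{dist}(s(P),\partial\mathbb B))$. Replace each new point $q$ by the points $q+\frac{j\eta}{3\ell}e$, for $0\le j<\ell$. ∎

Part (1) gives the rules in (b). For (a), divide the segment between the two old points into $k+1$ equal parts.

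Now let $n=3$. Let $l_i$ be the length of the side opposite $p_i$, and put
$$I=\frac{l_1p_1+l_2p_2+l_3p_3}{l_1+l_2+l_3},\qquad \varepsilon=\tfrac12\min\bigl(\mu(P),\,1-|I|\bigr).$$
The point $I$ is the incentre if $P$ is a nondegenerate triangle, and the middle point if $P$ is collinear. It lies in the interior of $\mathbb B$, so $\varepsilon>0$.

**A 2-rule for $m=3,7$.** In these dimensions there is an alternating bilinear cross product. The vector $x\times y$ is orthogonal to $x$ and $y$, and is nonzero when they are independent. Put $u_{ij}=(p_j-p_i)/|p_j-p_i|$ and
$$v=(p_2-p_1)\times(p_3-p_1)+u_{12}+u_{23}+u_{31}.$$
A permutation of the old points multiplies $v$ by its sign. If $P$ is not collinear, $v$ has a nonzero component normal to the plane of $P$. If $P$ is collinear, $v$ is a unit vector along its line. In both cases
$$s(P)=\{\,I+\varepsilon v/|v|,\ \ I-\varepsilon v/|v|\,\}$$
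consists of two interior points not in $P$. Lemma 2.1(2) now gives (c).

**A 4-rule for $m=2$.** Identify $\mathbb R^2$ with $\mathbb C$. Let $\theta\in[\pi/3,\pi]$ be the largest angle of $P$, and let $\varrho$ be its inradius. Define $s(P)$ in three ranges.

* If $\theta\le2\pi/3$, take $I$ and the three points $I+\frac\varrho2\nu$, where $\nu$ runs over the outward unit normals of the sides.

* If $2\pi/3\le\theta\le5\pi/6$, write $\theta=2\pi/3+t\pi/6$. Let $u$ be the unit vector for which $-\mathrm iu$ is the outward normal of the longest side. The other outward normals are $u\nu_-$ and $u\nu_+$, where $\operatorname{Re}\nu_-<0<\operatorname{Re}\nu_+$. Take
$$I+\tfrac\varrho2u\cdot\bigl\{(1-t)\nu_--t,\ \ -(1-t)\mathrm i-\tfrac t2,\ \ \tfrac t2,\ \ (1-t)\nu_++t\bigr\}.$$
For $t>0$ the four numbers in braces have strictly increasing real parts. They have modulus at most $1$, so the new points lie inside the incircle.

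* If $\theta\ge5\pi/6$, write $\theta=5\pi/6+t\pi/6$. Let $u$ be either unit vector parallel to the longest side. Take
$$I+\bigl((1-t)\tfrac\varrho2+t\varepsilon\bigr)u\cdot\{-1,-\tfrac12,\tfrac12,1\}.$$
These points are interior because $\varrho\le1-|I|$. For $t<1$ the line $I+\mathbb Ru$ misses $P$. For $t=1$ the points miss $P$ because $0<\varepsilon<\mu(P)$.

The formulas agree on the overlaps, so they define a 4-rule with interior values. Every even $k\ge4$ has the form $4\ell$ or $4\ell+6$ with $\ell\ge0$. Lemma 2.1 therefore gives (d).

## 3. Cohomological obstructions

In this section $m\ge2$ and $n\ge3$, and coefficients are integral.

The inclusion $F_n(\mathbb B)\subset F_n(\mathbb R^m)$ is a homotopy equivalence. Fix a generator $\iota\in H^{m-1}(S^{m-1})$ and put $G_{ij}=u_{ij}^*\iota$, with $u_{ij}$ as above. We use the following facts, due to Arnol'd [Ar] and Cohen [Co].

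The classes $G_{ij}$ with $i<j$ form a basis of $H^{m-1}(F_n(\mathbb R^m))$. They satisfy $G_{ji}=(-1)^mG_{ij}$, $G_{ij}^2=0$, and the three-term relation, which we write as
$$(G_{ab}-G_{ac})\,G_{bc}=G_{ab}\,G_{ac}.\tag{1}$$
The group $H^{2m-2}(F_n(\mathbb R^m))$ is free. It is the direct sum of a rank-one summand generated by $G_{ab}G_{cd}$ for each pair of disjoint edges $\{a,b\},\{c,d\}$, and a rank-two summand for each triple $\{a,b,c\}$. Any two of the three products occurring in (1) form a basis of the latter summand.

A **branch** is a continuous map $q:F_n(\mathbb B)\to\mathbb B$ with $q(p)\ne p_i$ for all $p$ and $i$. Let $X_i(q)$ be the pullback of $\iota$ under $p\mapsto(q(p)-p_i)/|q(p)-p_i|$.

**Lemma 3.1.** *For every branch $q$ there are unique integers $\lambda_{ij}=\lambda_{ij}(q)$ such that*
$$X_i(q)=\sum_{j\ne i}\lambda_{ij}G_{ij}.$$
*They satisfy $\sum_{j\ne i}\lambda_{ij}=1$ for every $i$, and $\lambda_{ia}\lambda_{jb}=0$ whenever $i,a,j,b$ are distinct.*

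*Proof.* The linear statement is the argument of [CGL], without the symmetry assumption. Restrict to the subspace $S^{m-1}\times F_{n-1}(\operatorname{int}\mathbb B)$ on which $p_i$ is on the boundary and the other old points are interior. There $q-p_i$ and all $p_j-p_i$ have negative inner product with $p_i$. Their direction maps are therefore homotopic to $-p_i$.

So $X_i$ and all the $G_{ij}$ restrict to the same generator of the cohomology of the first factor. The $G_{ab}$ with $a<b$ and $a,b\ne i$ restrict to a basis for the second factor. Expanding $X_i$ in the basis and comparing coefficients gives the formula for $X_i$ and $\sum_j\lambda_{ij}=1$.

Relation (1) for the three points $(p_i,p_j,q)$ gives $(G_{ij}-X_i)X_j=G_{ij}X_i$. Comparing the coefficients of $G_{ia}G_{jb}$ gives $\lambda_{ia}\lambda_{jb}=0$. ∎

Say that a $k$-rule **splits** if its pullback to $F_n(\mathbb B)$ lifts to $F_k(\mathbb B)$. It is then given by a well-defined set $\mathcal Q$ of $k$ branches, no two of which agree anywhere. The group $S_n$ permutes $\mathcal Q$ by $(\sigma q)(p)=q(p_{\sigma(1)},\dots,p_{\sigma(n)})$, and
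$$\lambda_{\sigma(i)\sigma(j)}(\sigma q)=\lambda_{ij}(q).\tag{2}$$

Every rule splits if $m\ge3$, because $F_n(\mathbb B)$ is then simply connected. Every 2-rule splits if $m=2$, because a homomorphism from the braid group to $S_2$ is trivial on pure braids.

**Proposition 3.2.** *If $n\ge4$ and there is a split $k$-rule, then $n(n-1)\mid k$.*

*Proof.* For $q\in\mathcal Q$, form the graph on $\{1,\dots,n\}$ in which $i$ and $j$ are joined when $\lambda_{ij}(q)\ne0$ or $\lambda_{ji}(q)\ne0$. By Lemma 3.1 it has no isolated vertex, and any two of its edges meet. Since $n\ge4$, it is a star with a unique centre.

Let $\mathcal Q_c$ be the set of branches with centre $c$. By (2), these $n$ sets have the same size, and $\sum_{q\in\mathcal Q_1}\lambda_{1j}(q)$ does not depend on $j\ne1$. Hence
$$\frac kn=|\mathcal Q_1|=\sum_{q\in\mathcal Q_1}\sum_{j\ne1}\lambda_{1j}(q)=(n-1)\sum_{q\in\mathcal Q_1}\lambda_{12}(q).\qquad∎$$

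**Proposition 3.3.** *Suppose that $n=3$ and there is a split $k$-rule. Then $k$ is even. If $6\nmid k$, then $m$ is odd and there is a map $v:F_3(\mathbb B)\to S^{m-1}$ such that*
$$v(p_{\sigma(1)},p_{\sigma(2)},p_{\sigma(3)})=\operatorname{sgn}(\sigma)\,v(p),\qquad v^*\iota=\pm(G_{12}+G_{23}+G_{31}).\tag{3}$$

*Proof.* A branch fixed by the transposition $(23)$ would have $\lambda_{12}=\lambda_{13}$, which contradicts $\lambda_{12}+\lambda_{13}=1$. The same applies to the other transpositions. So all orbits in $\mathcal Q$ have size $2$ or $6$, and $k$ is even.

If $6\nmid k$, there is an orbit $\{q,q'\}$ of size two. Cyclic permutations fix $q$ and $q'$, and transpositions exchange them. So $v=(q'-q)/|q'-q|$ has the required symmetry. By cyclic invariance,
$$W:=v^*\iota=b\,(G_{12}+G_{23}+G_{31})$$
for some integer $b$. Put $x=G_{12}$, $y=G_{13}$ and $a=\lambda_{12}(q)$. Then
$$X:=X_1(q)=ax+(1-a)y,\qquad X':=X_1(q')=(1-a)x+ay.$$

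Relation (1) for the points $(p_1,q,q')$ says that $(X-X')W=XX'$. Expand this using $(x-y)G_{23}=xy$, $G_{31}=(-1)^my$ and $yx=(-1)^{m-1}xy$. Comparing coefficients of $xy$ gives
$$(2a-1)\,b\,\bigl(1+2(-1)^m\bigr)=a^2-(-1)^m(1-a)^2.$$
For even $m$ this says $3b(2a-1)=2a-1$, which is impossible. For odd $m$ we also have $0=X^2=2a(1-a)xy$, because $X$ is pulled back from a sphere. So $a\in\{0,1\}$, and the equation gives $b=\pm1$. ∎

## 4. Three points in odd dimensions

**Proposition 4.1.** *If $m=2r+1\ge3$ and a map $v$ satisfying (3) exists, then $r\in\{1,3\}$.*

*Proof.* Let $R=\mathbb Z_{(3)}$ be the integers localized at $3$.

*Step 1: equilateral triangles.* Let $V$ be the manifold of orthonormal pairs $(x,y)$ in $\mathbb R^m$. The map $\mathrm{pr}(x,y)=y$ makes $V$ the unit tangent bundle of $S^{2r}$. Embed $V$ in $F_3(\mathbb B)$ by
$$p_j=\cos(2\pi j/3)\,x+\sin(2\pi j/3)\,y\qquad(j=1,2,3).$$
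Cyclic permutations act on $V$ by rotating the frame. The transposition $(12)$ acts by $\tau(x,y)=(x,-y)$. So $f=v|_V$ is $\mathbb Z/3$-invariant and $f\tau=-f$.

Shrinking the $x$-components to zero deforms the embedding, within $F_3(\mathbb B)$, to the composite of $\mathrm{pr}$ with
$$y\mapsto\bigl(\tfrac{\sqrt3}2y,\,-\tfrac{\sqrt3}2y,\,0\bigr).$$
This last map pulls $G_{12}+G_{23}+G_{31}$ back to $(-1+1+1)\iota=\iota$. Hence $f$ is homotopic to $\mathrm{pr}$ followed by a self-map of $S^{2r}$ of degree $\pm1$.

The mapping cone $C_f$ is therefore homotopy equivalent to the Thom space of $TS^{2r}$. The Euler number $2$ is a unit in $R$, so
$$\text{the square of a generator of }H^{2r}(C_f;R)\cong R\text{ generates }H^{4r}(C_f;R)\cong R.\tag{4}$$
Also, by the Gysin sequence, $V$ has the $R$-cohomology of $S^{4r-1}$.

*Step 2: the quotient.* Let $M=V/(\mathbb Z/3)$, a closed orientable manifold of dimension $4r-1$. The map $f$ descends to $\bar f:M\to S^{2r}$. Let $L$ be the complex line bundle on $M$ associated with a faithful character of $\mathbb Z/3$, and put $t=c_1(L)$.

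The Serre spectral sequence of $V\to M\to B(\mathbb Z/3)$ shows that $M$ and $B(\mathbb Z/3)$ have the same $R$-cohomology in degrees up to $4r-2$. So the only nonzero groups are $H^0(M;R)\cong H^{4r-1}(M;R)\cong R$ and
$$H^{2j}(M;R)=(\mathbb Z/3)\,t^j\qquad(1\le j\le2r-1).$$

We claim that $\bar f^*\iota\ne0$ in $H^{2r}(M;R)$. Otherwise $\iota$ extends to a class $w\in H^{2r}(C_{\bar f};R)$. Its pullback to $C_f$ restricts to $\iota$, so it is a generator. But the map $H^{4r}(C_{\bar f};R)\to H^{4r}(C_f;R)$ is identified with $H^{4r-1}(M;R)\to H^{4r-1}(V;R)$, which is multiplication by $3$. So the pullback of $w^2$ is divisible by $3$, contradicting (4).

Thus $\bar f^*\iota=\pm t^r$. The involution $\tau$ inverts the action of $\mathbb Z/3$, so it descends to $M$ and sends $t$ to $-t$. On the other hand, $\bar f\tau=-\bar f$, and the antipodal map of $S^{2r}$ has degree $-1$. Hence $(-1)^rt^r=-t^r$, and **$r$ is odd**.

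*Step 3: Adams operations.* Put $K=K^0(M)\otimes R$ and $\zeta=L-1$. The 3-local Atiyah–Hirzebruch spectral sequence of $M$ collapses. Indeed, the only nonzero odd-degree group is the torsion-free top group, while the groups in positive even degree are torsion.

So the skeletal filtration on $K$ has quotient $\mathbb Z/3$ in each degree $2j$ with $1\le j\le2r-1$, generated by $\zeta^j$. In particular, $L$ generates $K$ as an $R$-algebra, and
$$\zeta^j=0\iff j\ge2r.\tag{5}$$
Since $L^3=1$, the Adams operation $\psi^4$ fixes $L$ and so is the identity on $K$. Expanding $(1+\zeta)^3=1$ also gives
$$3\zeta=-L^{-1}\zeta^3.\tag{6}$$

Let $\beta$ generate $\widetilde K^0(S^{2r})$, and put $\xi=\bar f^*\beta\in K$. This class has filtration $2r$ and leading term $\pm t^r$. So $\xi=\sum_{j\ge r}c_j\zeta^j$, with integers $c_j$ and $3\nmid c_r$. Since $\zeta$ is nilpotent, $\xi$ is a unit times $\zeta^r$.

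From $\psi^4\beta=4^r\beta$ we get $(4^r-1)\zeta^r=0$. Let $3^e$ be the largest power of $3$ dividing $r$. Then $3^{e+1}$ is the largest power of $3$ dividing $4^r-1$. By (6), $\zeta^{\,r+2e+2}=0$, and so (5) gives
$$r\le2e+2.$$
This is impossible for $e\ge2$, because $r\ge3^e$. So $r\le4$. Since $r$ is odd, $r\in\{1,3\}$. ∎

## 5. The disc

This section proves the following statement.

**Proposition 5.1.** *Let $m=2$ and $n\ge3$, and suppose that a $k$-rule exists with $k\ge1$. Then $(n-1)\mid k$. If $n\ge4$, then also $n\mid k$.*

### 5.1. Conventions and standard facts

Let $S$ be an oriented sphere with finitely many marked points, at least five, one of which is called $\infty$. Let $\operatorname{Mod}(S)$ be the group of orientation-preserving mapping classes that preserve the marked set and fix $\infty$.

*Curves* are essential simple closed curves. *Arcs* are essential simple arcs whose ends are marked points, possibly equal. A **ray** is an arc from $\infty$ to a different marked point. We consider curves and arcs up to isotopy, and draw them as geodesics for a fixed complete finite-area hyperbolic metric on the complement of the marked points. Disjointness of arcs refers to their interiors.

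Geodesics are in minimal position. Given $g\in\operatorname{Mod}(S)$ and either two curves or arcs, or a family of pairwise disjoint ones, some representative of $g$ carries their geodesics to the geodesics of their images [FM, §§1.2, 2.3].

The **disc** of a curve is its closed side not containing $\infty$. The discs of two curves that do not cross are nested or disjoint.

We use two standard theorems.

* **Finite order** [FM, §7.1]. A finite-order mapping class of a sphere with at least three marked points is represented by an isometry, of the same order, of some complete finite-area hyperbolic metric. This representative is conjugate to a rotation of the sphere. If it is nontrivial, it has exactly two fixed points, and all its other orbits are free.

* **Canonical reduction** [BLM; FM, Ch. 13]. Let $\operatorname{CRS}(g)$ be the set of curves that have finite $g$-orbit and cross no curve with finite $g$-orbit. This is a finite, $g$-invariant family of disjoint curves. On each complementary component, with its boundary curves collapsed to marked points, the first-return map of $g$ has finite order or is pseudo-Anosov.

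The definition gives $\operatorname{CRS}(g^{-1})=\operatorname{CRS}(g)$ and $\operatorname{CRS}(hgh^{-1})=h\operatorname{CRS}(g)$. It has two further consequences.

**(R1)** If $g$ and $h$ commute, no curve of $\operatorname{CRS}(g)$ crosses a curve of $\operatorname{CRS}(h)$. Indeed, $h$ permutes the finite set $\operatorname{CRS}(g)$.

**(R2)** An arc fixed by $g$ crosses no curve of $\operatorname{CRS}(g)$. Indeed, a curve crossing the arc also crosses a boundary curve of a regular neighbourhood of the arc, and that boundary curve has finite orbit.

The **outer discs** of $g$ are the maximal discs of curves in $\operatorname{CRS}(g)$. They are pairwise disjoint.

We need one more piece of notation. Let $D$ be the disc of a curve, and let $t$ be a simple geodesic segment from $\infty$ to $\partial D$ with interior outside $D$. Let $\ell(t,D)$ be the arc from $\infty$ to itself that follows $t$, goes once around $\partial D$, and returns along $t$. Its geodesic bounds a closed disc $N(t,D)$ whose marked points are $\infty$ and those of $D$. The disc $N(t,D)$ contains $D$. It also contains $t$, because the components of its preimage in the hyperbolic plane are convex.

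### 5.2. Two lemmas

**Lemma 5.2.** *If $g$ fixes a ray, then $g$ has a representative that is the identity outside its outer discs.*

*Proof.* Let $Y$ be the complement of the outer discs. It is the component of the complement of $\operatorname{CRS}(g)$ that contains $\infty$, so $g$ preserves it. By (R2), it contains the fixed ray.

Collapse the outer discs to marked points. The induced mapping class fixes a ray, so it is not pseudo-Anosov, and hence has finite order. An isometry representing it preserves the geodesic ray and both of its ends. This isometry has finite order, so it fixes the ray pointwise. Since it preserves orientation, it is the identity.

Thus $g$ preserves every outer disc and acts on $Y$ as a product of twists about its boundary curves. These twists can be pushed into the discs. ∎

**Lemma 5.3.** *Suppose that $g$ fixes a ray, and let $\gamma$ be a ray disjoint from $g\gamma$ (equivalently, from $g^{-1}\gamma$). Then $\gamma$, traversed from $\infty$, never leaves an outer disc of $g$ after entering it.*

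*Proof.* Let $D$ be the first outer disc that $\gamma$ enters, and let $t$ be the initial segment of $\gamma$ up to $\partial D$. Put $\ell=\ell(t,D)$ and $N=N(t,D)$. The representative in Lemma 5.2 is the identity on $t\cup\partial D$. So $g$ fixes $\ell$ as an oriented arc.

Suppose that $\gamma$ leaves $D$. It cannot return to $\partial D$ within the annulus between $\partial D$ and $\ell$, because geodesics form no bigons. It does not end at $\infty$. So it reaches $\ell$. Let $\alpha$ be the initial segment of $\gamma$ up to its first intersection with $\ell$. Then $\alpha$ meets $D$ in one geodesic segment, and it cuts $N$ into two parts, each containing a marked point of $D$.

Choose a representative of $g$ carrying the geodesics $(\ell,\gamma)$ to the geodesics $(\ell,g\gamma)$. It preserves $N$ and carries $\alpha$ to an initial segment $\alpha'$ of $g\gamma$. So $\alpha$ and $\alpha'$ have the same number of marked points of $N$ on their left. They are disjoint, so their left sides are nested. Hence the region between them contains no marked point.

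Slide the endpoint of $\alpha$ along $\ell$, in the positive direction, to $\infty$. This produces an arc $\beta$. The same operation applied to $\alpha'$ produces $g\beta$. The region between $\alpha$ and $\alpha'$ is unmarked, so $g\beta=\beta$. But $\beta$ is a loop at $\infty$ that separates two marked points of $D$, so it crosses $\partial D$. This contradicts (R2). ∎

### 5.3. The mapping classes given by a rule

Let $s$ be a $k$-rule on $\mathbb B\subset\mathbb C$, with $n\ge3$. Indices are taken modulo $n$. Put $p_j=e^{2\pi\mathrm ij/n}$, $P=\{p_1,\dots,p_n\}$ and $Q=s(P)$. Let $S=\mathbb C\cup\{\infty\}$, with marked set $P\cup Q\cup\{\infty\}$.

Through $s$, a loop in $C_n(\mathbb B)$ determines a motion of all the marked points. Extending this motion to an isotopy of $S$ gives a homomorphism
$$\rho:\mathrm{Br}_n=\pi_1(C_n(\mathbb B),P)\to\operatorname{Mod}(S).$$
Products are read from right to left.

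Let $\delta\in\mathrm{Br}_n$ be the counterclockwise rotation through $2\pi/n$. Let $\sigma_i$ be the half twist in which $p_i$ moves counterclockwise along $\partial\mathbb B$ to $p_{i+1}$, while $p_{i+1}$ moves along the chord to $p_i$. The usual braid identities hold:
$$\delta=\sigma_1\cdots\sigma_{n-1},\qquad\delta\sigma_i\delta^{-1}=\sigma_{i+1},\qquad\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},$$
and $\sigma_i$ commutes with $\sigma_j$ if $j\ne i\pm1$. The first two identities show that $\delta^n$ is central and that $(\sigma_1\delta)^{n-1}=\delta^n$. Put $a_i=\rho(\sigma_i)$ and $d=\rho(\delta)$.

Let $\gamma_j$ be the radial ray from $\infty$ to $p_j$. These rays are pairwise disjoint, and
$$d\gamma_j=\gamma_{j+1},\qquad a_i\gamma_i=\gamma_{i+1},\qquad a_i\gamma_j=\gamma_j\quad(j\ne i,i+1).\tag{7}$$
To see this, consider an old point that stays on $\partial\mathbb B$ during a motion. Its radial ray meets $\mathbb B$ only at that point, so it never meets another old or new point. Pulling the moving ray back by the ambient isotopy gives an isotopy of arcs, which proves (7). This is the only use in this section of the fact that the new points stay in $\mathbb B$.

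**Reduction to $d^n=1$.** The class $d^n$ fixes every $\gamma_j$. By (R2), its outer discs miss these rays, so their marked points are all new. Since $\delta^n$ is central, $\rho(\mathrm{Br}_n)$ permutes these discs.

Collapse each outer disc of $d^n$ to a single new marked point, whose *weight* is the number of marked points in the disc. Give every other new point weight $1$. Keep the notation $S,Q,\rho,a_i,d,\gamma_j$ for the resulting objects. Now:

* the rays are still disjoint, with the same cyclic order at $\infty$, and (7) holds;
* the weights on $Q$ are invariant and have sum $k$;
* $d^n=1$, by Lemma 5.2.

The class $a_1d$ satisfies $(a_1d)^{n-1}=1$. It fixes $\infty$ and $p_1$, and permutes the other old points cyclically. So it is a rotation of order $n-1$ with fixed points $\infty$ and $p_1$. All its orbits in $Q$ are therefore free, and **$(n-1)\mid k$**.

Similarly, $d$ is a rotation of order $n$. If it fixes no point of $Q$, then $n\mid k$. So the next lemma completes the proof of Proposition 5.1.

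### 5.4. No new point is fixed

**Lemma 5.4.** *If $n\ge4$, then $d$ fixes no point of $Q$.*

*Proof.* Draw the rays as geodesics. Let $\Omega$ be the complement in $S$ of the closed rays $\gamma_1,\dots,\gamma_n$. It is an open disc containing $Q$. Near $\infty$ it has $n$ sectors; *sector $i$* is the one between $\gamma_i$ and $\gamma_{i+1}$.

For $q\in Q$, take a path from $\infty$ to $q$ that starts in sector $n$ and stays in $\Omega$. Let $\kappa_q$ be its homotopy class, relative to the endpoints, in $S\setminus P$. Homotopies may pass through $\infty$ and through the new points. The class $\kappa_q$ does not depend on the path, because cutting $S$ along the rays gives a disc. The group $\rho(\mathrm{Br}_n)$ acts on homotopy classes of paths from $\infty$ to $Q$ in $S\setminus P$.

Suppose that $dz=z$ with $z\in Q$. By (7), $d\kappa_z$ is represented by a path in $\Omega$ that starts in sector $1$. This differs from $\kappa_z$ by a loop around $p_1$, which is nontrivial in $\pi_1(S\setminus P)$. Hence
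$$d\kappa_z\ne\kappa_z.\tag{8}$$
We will contradict (8) using $d=a_1\cdots a_{n-1}$.

*Step 1: the outer discs of $a_i$.* Each $a_i$ fixes a ray, so Lemmas 5.2 and 5.3 apply to it. Since $a_i$ exchanges $p_i$ and $p_{i+1}$, these two points lie in one outer disc $D_i$ of $a_i$.

By (R2), the rays $\gamma_j$ with $j\ne i,i+1$ miss all outer discs of $a_i$. By (7) and Lemma 5.3, each of $\gamma_i,\gamma_{i+1}$ meets the outer discs only in a terminal segment inside $D_i$. So all the other outer discs of $a_i$ lie in $\Omega$.

We claim that
$$a_i\kappa_q=\kappa_{a_iq}\qquad\text{for }1\le i\le n-1\text{ and }q\in Q\setminus D_i.\tag{9}$$

Let $t$ and $t'$ be the initial segments of $\gamma_i$ and $\gamma_{i+1}$ up to $\partial D_i$. The class $a_i$ fixes $\ell(t,D_i)$ by Lemma 5.2. It also takes $\ell(t,D_i)$ to $\ell(t',D_i)$, because $a_i\gamma_i=\gamma_{i+1}$. So $N(t,D_i)=N(t',D_i)$. Call this disc $N$.

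The set $t\cup t'\cup D_i$ lies in $N$, and its complement in $S$ has two components. One of them contains $S\setminus N$. That component therefore contains every marked point outside $D_i\cup\{\infty\}$, and hence also the other rays. So it is the component that meets $\infty$ in the sectors other than sector $i$. Slitting it along the other rays does not disconnect it.

It follows that $\kappa_q$ is represented by a path in $\Omega\setminus D_i$ starting in sector $n$. The representative of $a_i$ from Lemma 5.2 changes this path only inside outer discs that lie in $\Omega$. This proves (9).

*Step 2: the discs containing $z$.* Let $Z_i$ be the outer disc of $a_i$ that contains $z$, or $\{z\}$ if there is none. In either case $a_i$ preserves $Z_i$. Since $dz=z$, we have $dZ_i=Z_{i+1}$. So all the $Z_i$ contain the same number of marked points.

If $j\ne i\pm1$, then $Z_i$ and $Z_j$ are nested by (R1), since both contain $z$. They are therefore equal. In particular $Z_i=Z_{i+2}$. The set $Z_{i+2}$ misses $\gamma_i$, which $a_{i+2}$ fixes because $n\ge4$. Hence $Z_i\ne D_i$, so $Z_i$ is disjoint from $D_i$ and lies in $\Omega$. Thus (9) applies to every $q\in Q\cap Z_i$.

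If all the $Z_i$ are equal, repeated use of (9) gives
$$d\kappa_z=a_1\cdots a_{n-1}\kappa_z=\kappa_{dz}=\kappa_z,$$
contradicting (8). This covers the case $Z_i=\{z\}$. It also covers $n\ge5$, because then $Z_{i+2}=Z_i=Z_{i+3}$ for all $i$.

*Step 3: the case $n=4$.* We may assume that $Z=Z_1=Z_3$ is a disc. We first show that $a_2Z$, drawn with geodesic boundary, lies in $\Omega$.

Put $\eta=a_2^{-1}\gamma_2$, a ray ending at $p_3$. By (7), the rays $a_2^{-1}\gamma_j$ for $j=1,2,3,4$ are $\gamma_1,\eta,\gamma_2,\gamma_4$. Since $Z\subset\Omega$, it is enough to show that $Z$ misses $\eta$. Let
$$h=a_3^{-1}a_2^{-1}a_3^{-1}=a_2^{-1}a_3^{-1}a_2^{-1}.$$
By (7), the first expression gives $h\gamma_2=a_3^{-1}\eta$, and the second gives $h\gamma_3=\eta$. So $\eta$ and $a_3^{-1}\eta$ are disjoint. Lemma 5.3 shows that $\eta$ misses every outer disc of $a_3$ except $D_3$, which contains its endpoint. In particular it misses $Z$.

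Now put $y=a_3z\in Z$, and choose a path $\omega$ in $Z$ from $z$ to $y$. Then $\kappa_y$ is $\kappa_z$ followed by $\omega$. By (9), $a_2\kappa_z=\kappa_{a_2z}$, since $z\in Z_2$. A suitable representative of $a_2$ carries $\omega$ into $a_2Z\subset\Omega$. Therefore
$$a_2\kappa_y=\kappa_{a_2y}.$$
Finally, $a_2y=a_1^{-1}dz=a_1^{-1}z$ lies in $Z_1$. Applying (9) to $a_3$ and to $a_1$ gives
$$d\kappa_z=a_1a_2a_3\kappa_z=a_1a_2\kappa_y=a_1\kappa_{a_2y}=\kappa_z.$$
This contradicts (8). ∎

## 6. Proof of the Theorem

Section 2 constructs rules in cases (a)–(d). Conversely, suppose that a $k$-rule exists and that $n\ne2$.

* **$n=1$.** Since $C_1(\mathbb B)=\mathbb B$ is simply connected, the rule lifts to $F_k(\mathbb B)$. Any coordinate of the lift contradicts Brouwer's theorem.

* **$n\ge4$.** If $m\ge3$, the rule splits, and Proposition 3.2 gives $n(n-1)\mid k$. If $m=2$, Proposition 5.1 gives the same conclusion, since $n$ and $n-1$ are coprime. So (b) holds.

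* **$n=3$ and $m\ge3$.** The rule splits. By Propositions 3.3 and 4.1, $k$ is even, and $6\mid k$ unless $m\in\{3,7\}$. So (b) or (c) holds.

* **$n=3$ and $m=2$.** By Proposition 5.1, $k$ is even. A 2-rule would split, which Proposition 3.3 excludes because $m$ is even. So (d) holds. ∎
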